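\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{A counterexample to the Lefschetz standard conjecture\\ for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
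\begin{document}
\maketitle

\paragraph{Abstract.}
Charles showed that the Lefschetz standard conjecture in degree $2$ is equivalent to a statement on families of cycles which makes sense on any compact K\"ahler manifold. We show that this statement is false in the K\"ahler setting, and so is its analogue in every degree $k\geq 2$. In degree $2$ we construct a twistor family of simply connected fivefolds with $h^{2,0}=1$. On each non-projective member, Mukai's two-form vanishes on every family of vector bundles with smooth base. The conjecture nevertheless holds for a dense set of projective members.

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. Grothendieck's standard conjecture of Lefschetz type \cite{Gr} asks, in degree $k\leq n$, for a cycle of codimension $k$ on $X\times X$ inducing an isomorphism
$$H^{2n-k}(X,\Q)\ra H^k(X,\Q).$$
Over $\C$, the other standard conjectures follow from it, see \cite{Kl}. In degree $1$ the cycle comes from the Poincar\'e bundle, whose construction needs no polarization. In degree $2$ the conjecture is open already for threefolds of general type, the other threefolds having been treated by Tankeev \cite{Ta}.

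In \cite{Ch}, Charles recast the conjecture as a problem about families of sheaves, and his formulation does not mention a polarization either. Let $X$ be a compact K\"ahler manifold and let $S$ be a connected complex manifold, not necessarily compact. We call a class $\gamma\in H^k(X\times S,\Omega^k_{X\times S})$ \emph{analytic of degree $k$} if it is a polynomial with complex coefficients in the components of the Chern characters of coherent sheaves on $X\times S$. Classes of analytic cycles are of this kind. Projecting $\Omega^k_{X\times S}$ onto the pull-back of $\Omega^k_S$ turns $\gamma$ into a holomorphic $k$-form $\phi_\gamma$ on $S$ with values in $H^k(X,\cO_X)$. Consider the following condition on $X$.
\begin{itemize}
\item[$(L_k)$] There are $S$, an analytic class $\gamma$ of degree $k$ and a point $s\in S$ such that the map $\phi_{\gamma,s}:\bigwedge^k T_{S,s}\ra H^k(X,\cO_X)$ is surjective.
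\end{itemize}
For projective $X$, the Lefschetz conjecture in degree $k$ implies $(L_k)$, with $S$ a power of $X$. Conversely, $(L_2)$ with $S$ and $\gamma$ algebraic implies the conjecture in degree $2$, by \cite[Theorem 1]{Ch}. If $\gamma=\ch_2(\cE)$ for a vector bundle $\cE$, then $\phi_{\gamma,s}$ is, up to a nonzero constant, the pull-back by the Kodaira--Spencer map of Mukai's two-form \cite{Mu84}
\begin{equation}\label{mukai}
\textstyle\bigwedge^2\Ext^1(\cE_s,\cE_s)\ra \Ext^2(\cE_s,\cE_s)\xrightarrow{\ \tr\ } H^2(X,\cO_X).
\end{equation}

\bigskip

It is natural to hope that $(L_2)$ is a theorem of K\"ahler geometry, as $(L_1)$ is. It holds for all compact K\"ahler surfaces, by means of the diagonal. Moreover, the cases of the conjecture that have grown out of \cite{Ch} are proved by deforming sheaves along twistor lines, hence through non-projective manifolds. This is how Charles and Markman \cite{CM} treat varieties of $K3^{[n]}$ type, Foster \cite{Fo} and Donovan, Wang and Zhang (see \cite{WW}) those of generalized Kummer type, and Hartlieb and Shah \cite{HS} those of OG10 type. The counterexamples of Zucker \cite{Zu} and Voisin \cite{Vo} to K\"ahler versions of the Hodge conjecture do not speak against this hope. They are complex tori, and on a torus the Poincar\'e bundle gives $(L_k)$ for all $k$.

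We show that $(L_2)$ is false, even for manifolds that share with hyperk\"ahler manifolds their fundamental group and their Hodge number $h^{2,0}$.

\begin{thm}\label{main}
There is a simply connected compact K\"ahler manifold $X$ of dimension $5$, with $h^{2,0}(X)=1$, such that $\phi_\gamma=0$ for every connected complex manifold $S$ and every analytic class $\gamma$ of degree $2$ on $X\times S$.
\end{thm}

Thus the form (\ref{mukai}) vanishes on every family of vector bundles on $X$ with smooth base. Also, if $S$ is any compact K\"ahler manifold, of dimension $l$, then no polynomial in Chern classes of coherent sheaves on $X\times S$ induces a surjection $H^{2l-2}(S,\Q)\ra H^2(X,\Q)$. The case $S=X$ is the literal K\"ahler version of the Lefschetz conjecture.

The manifold $X$ moves in a twistor line, along which $(L_2)$ forces projectivity.

\begin{thm}\label{twistor}
There is a smooth proper family $(X_I)_{I\in\PP^1}$ of simply connected K\"ahler fivefolds with $h^{2,0}=1$ having the following properties.
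\begin{enumerate}
\item[(i)] Only countably many $X_I$ are projective.
\item[(ii)] Every $X_I$ which is not projective satisfies the conclusion of Theorem \ref{main}.
\item[(iii)] For $I$ in a subset of $\PP^1$ which is dense for the usual topology, $X_I$ is projective and satisfies the Lefschetz conjecture in degree $2$.
\end{enumerate}
\end{thm}

In particular $(L_2)$ is neither open nor closed under K\"ahler deformations. The same method shows that $k=1$ is the only positive degree in which $(L_k)$ always holds.

\begin{thm}\label{alldeg}
For every $k\geq 2$ there is a compact K\"ahler manifold which does not satisfy $(L_k)$.
\end{thm}

These theorems do not decide Grothendieck's conjecture, which concerns projective varieties and remains open. They show that a general construction of the families required by Charles's criterion has to use projectivity.

\bigskip

The examples come from non-isotrivial families of complex tori over a curve. On a very general fibre, every sheaf will be built from line bundles, up to isogeny and up to sheaves of finite length. As the fibre moves, these line bundles trace out curves in the dual family. We show in Section 2 that all such curves are torsion multisections. They cannot move with the sheaf, and this makes $\phi_\gamma$ vanish on the fibres. Section 3 establishes the required property of sheaves on tori, and Section 4 contains the examples.

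Several ingredients are borrowed. The use of the Bando--Siu theorem to control sheaves on a torus is due to Voisin \cite{Vo}, see also Verbitsky \cite{Ve}. The tori in Theorem \ref{twistor} carry positive Hodge classes in $H^4$, so an additional argument is needed for them. The curves in the dual family are spectral curves for Mukai's Fourier transform \cite{Mu81}, and the semipositive form with which we study them appears in Mok \cite{Mo}. Our families are non-projective deformations of families over Shimura curves of the type considered in \cite[\S 6]{De}; deforming the complex structure on a unitary factor goes back to Faltings \cite{Fa}. The cycle used for Theorem \ref{twistor}(iii) is an instance of a construction of Schoen \cite{Sc}.

\bigskip

Chern characters $\ch_j(\cE)\in H^j(\Omega^j)$ of coherent sheaves on complex manifolds are defined by the Atiyah class \cite{OTT,BF}. They are additive and compatible with derived pull-back, and on a compact K\"ahler manifold they agree with the topological ones \cite{Gri}. We will use Scheja's theorem \cite{Sch}: if $Z$ is an analytic subset of codimension at least $c$ in a manifold $M$ and $\cF$ is locally free, then $H^j(M,\cF)\ra H^j(M\setminus Z,\cF)$ is injective for $j<c$.

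\section{General remarks on families of complex tori}

By a \emph{K\"ahler family of tori} we mean a smooth morphism $\pi:\cT\ra C$, with a section, from a compact K\"ahler manifold onto a connected compact Riemann surface, whose fibres $T_z$ are complex tori of dimension $g\geq 2$. We write $[m]$ for fibrewise multiplication by $m$, and $\Delta$ for the monodromy group acting on $H_1(T_z,\Z)$.

As a real manifold, $\cT$ is the flat bundle with fibres $H_1(T_z,\R)/H_1(T_z,\Z)$, and its flat local sections are holomorphic. We call their tangent directions horizontal. An invariant class $\beta\in H^j(T_z,\C)^\Delta$ gives a translation invariant form on each fibre. These forms extend to a closed form $\tilde\beta$ on $\cT$ which is killed by contraction with horizontal vectors. We say that $\tilde\beta$ is \emph{flat}. If $\beta$ has type $(p,q)$ on every fibre, then $\tilde\beta$ has type $(p,q)$.

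A K\"ahler class on $\cT$ restricts to an invariant class $\beta_0$ which is K\"ahler on every fibre. Conversely, a family of tori with a section and with such a class $\beta_0$ carries the K\"ahler form $\tilde\beta_0+\pi^*\omega_C$, where $\omega_C$ is a K\"ahler form on $C$. It follows that the dual family $\hat\cT=\mathrm{Pic}^0(\cT/C)$ is again a K\"ahler family of tori. The next lemma is classical.

\begin{lem}\label{flat}
Let $\cT\ra C$ be a K\"ahler family of tori.
\begin{enumerate}
\item[(i)] The map $\beta\mapsto[\tilde\beta]$ identifies $H^j(T_z,\Q)^\Delta$ with a sub-Hodge structure of $H^j(\cT,\Q)$. In particular, the invariant classes form a sub-Hodge structure of $H^j(T_z,\Q)$ which does not depend on $z$. Nor does the kernel of $H^j(\cT,\C)\ra H^j(T_z,\C)$.
\item[(ii)] A holomorphic two-form on $\cT$ which is invariant under $[-1]$ is flat.
\item[(iii)] The pairing between $H^2(T_z,\Q)^\Delta$ and $H_2(T_z,\Q)^\Delta$ is perfect.
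\end{enumerate}
\end{lem}

\begin{proof}
The map $[m]^*$ acts on $H^p(C,R^q\pi_*\Q)$ as $m^q$. Hence the Leray spectral sequence degenerates, and its terms are identified with the eigenspaces of $[2]^*$ on $H^j(\cT,\Q)$, which are sub-Hodge structures. Restriction to a fibre maps the eigenspace for $2^j$ isomorphically onto the invariant classes and kills the other eigenspaces. As $[2]^*\tilde\beta=2^j\tilde\beta$, we get (i). For (ii), note that $[-1]$ acts as $-1$ on $H^1(C,R^1\pi_*\C)$ and that $H^2(C,\C)$ has type $(1,1)$.

The invariant classes in $H^*(T_z,\R)$ form a graded sub-Hodge structure which is stable under the Lefschetz $\mathfrak{sl}_2$-triple of $\beta_0$. By the Hodge--Riemann relations, the intersection form is nondegenerate on it. This gives (iii).
\end{proof}

Recall that a torus is simple if it has no complex subtorus other than $0$ and itself.

\begin{prop}\label{curves}
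Let $\cT\ra C$ be a K\"ahler family of tori with infinite monodromy. Assume that some fibre $T$ is simple and not projective. Then every irreducible compact curve in $\cT$ consists of torsion points of the fibres.
\end{prop}

\begin{proof}
Let $D$ be such a curve. By Lemma \ref{flat} there is a class $\lambda\in H_2(T,\Q)^\Delta$, which is a Hodge class on every fibre, such that
$$\langle\lambda,\beta\rangle=\int_D\tilde\beta\qquad\text{for all }\beta\in H^2(T,\R)^\Delta.$$
Let $J$ be the complex structure on $H_1(T,\R)$. In a suitable complex basis $(e_j)$, unitary for $\beta_0$, we have $\lambda=\sum a_j\,e_j\wedge Je_j$ with $a_j$ real.

Let $V_-$ be the complex span of the $e_j$ with $a_j<0$. It is a sum of eigenspaces of the endomorphism of $H_1(T,\R)$ obtained by contracting $\lambda$ with $\beta_0$. This endomorphism is invariant, and it is complex linear on every fibre. So $V_-$ is invariant, and it is a complex subspace on every fibre. Let $\beta_-$ be the pull-back of $\beta_0$ by the $\beta_0$-orthogonal projection onto $V_-$. Then $\tilde\beta_-$ is a semipositive $(1,1)$-form, whence
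$$\sum_{a_j<0}a_j=\langle\lambda,\beta_-\rangle\geq0.$$
Thus all the $a_j$ are nonnegative. The image of $\lambda:H^1(T,\Q)\ra H_1(T,\Q)$ is a sub-Hodge structure. If $\lambda$ were nonzero, it would be nondegenerate because $T$ is simple, and its inverse would provide a polarization of $T$. Therefore $\lambda=0$.

In particular $\int_D\tilde\beta_0=0$. The form $\tilde\beta_0$ is semipositive and its kernel consists of the horizontal vectors, so $D$ is a compact leaf of the horizontal foliation. It meets $T$ in a finite orbit of $\Delta$, which is fixed pointwise by a subgroup $\Delta'$ of finite index. By Lemma \ref{flat}(i), applied over a finite \'etale cover of $C$, the space $H_1(T,\Q)^{\Delta'}=H^{2g-1}(T,\Q)^{\Delta'}$ is a sub-Hodge structure. It is a proper subspace since $\Delta$ is infinite, so it is zero. The fixed points of $\Delta'$ in $T$ thus form a finite group, and the result follows.
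\end{proof}

\begin{lem}\label{simple}
Let $T$ be a simple torus which is not projective, and let $E$ be a coherent sheaf on $T$.
\begin{enumerate}
\item[(i)] Every proper analytic subset of $T$ is finite.
\item[(ii)] Only finitely many line bundles $M$ satisfy $\Hom(E,M)\neq0$. For each of them, the cokernel of the evaluation map $E\ra M\otimes\Hom(E,M)^\vee$ has finite support.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 10.9]{Ue}, a proper irreducible subvariety of a simple torus is projective. If it had positive dimension it would generate $T$, and $T$ would be projective. This proves (i).

Consider the abelian category of coherent sheaves modulo those with finite support. By (i), its nonzero objects have positive rank, so all its objects have finite length. Since $\dim T\geq2$, passing to this category does not change the groups $\Hom(E,M)$. Line bundles become simple objects with endomorphism ring $\C$, and distinct line bundles remain distinct. The Jordan--H\"older theorem now gives the finiteness in (ii). The cokernel of the evaluation map becomes a sum of copies of $M$. By construction it has no nonzero map to $M$, so it vanishes in the quotient category.
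\end{proof}

We say that a torus $T$ is \emph{sparse} if it is simple, it is not projective, and for every coherent sheaf $E$ of rank $r>0$ the pull-back $[r!]^*E$ has a nonzero morphism to a line bundle. All our negative results come from the following statement.

\begin{thm}\label{vanish}
Let $\pi:\cT\ra C$ be a K\"ahler family of $g$-dimensional tori with infinite monodromy. Assume that all but countably many fibres are sparse. Let $S$ be a connected complex manifold and let $\gamma$ be an analytic class of degree $k$ on $\cT\times S$, with $0<k<g$. Then $\phi_\gamma$ takes its values in the kernel of
$$H^k(\cT,\cO_\cT)\ra H^k(T_z,\cO_{T_z})$$
for every $z\in C$.
\end{thm}

\begin{proof}
Say that a coherent sheaf $\cE$ on $\cT\times S$ has property $(*)$ if the following holds for all $(z,s)$ outside a meagre subset of $C\times S$: there is a neighbourhood $S'$ of $s$ such that, for all $j<g$, the restriction of the class $\ch_j(\cE)$ to $T_z\times S'$ is pulled back from $T_z$.

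It suffices to show that every coherent sheaf has this property. Indeed, $\gamma$ involves finitely many sheaves, so its restriction to some $T_z\times S'$ is then pulled back from $T_z$. The image of $\phi_\gamma$ in $H^0(S,\Omega^k_S)\otimes H^k(T_z,\cO)$ vanishes on $S'$, hence on $S$. By Lemma \ref{flat}(i) the same is true for every $z$.

If two terms of a short exact sequence have property $(*)$, so does the third. The property can be checked after a finite \'etale base change on $C$. It can also be checked after pulling back by $[m]$, as one sees with the trace map of this \'etale cover.

\smallskip
\emph{Step 1: line bundles on the fibres.} The locus in the universal cover of $C$ where a given integral class has type $(1,1)$ is discrete or is everything. So, for $z$ outside a countable set, the N\'eron--Severi group of $T_z$ is the fibre of the local system $N$ of integral classes which have type $(1,1)$ everywhere. Call $z$ \emph{general} if this holds and $T_z$ is sparse.

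The Hodge metric on $(1,1)$-classes is expressed in terms of $\beta_0$ and the cup-product. It is therefore preserved by the monodromy of $N$, which is consequently finite. After a base change we may assume that $N$ is constant. By Lemma \ref{flat}(i) and the Lefschetz theorem on $(1,1)$-classes, there is an integer $e>0$ such that each class in $e^2N$ comes from a line bundle on $\cT$. Fix a countable set $\mathcal L$ of line bundles on $\cT$ representing all these classes.

We will also use relative duality \cite{RRV} in the following form. Let $p$ be a smooth proper map of manifolds, of relative dimension $g$. For a coherent sheaf $\cF$ on its source, put $Q_p(\cF)=R^gp_*(\cF\otimes\omega_p)$. Then
\begin{equation}\label{adj}
\Hom(\cF,p^*\cG)=\Hom(Q_p(\cF),\cG)
\end{equation}
for every coherent $\cG$. Taking for $\cG$ a skyscraper sheaf, we see that the fibre of $Q_p(\cF)$ at a point $y$ is $\Hom(\cF_y,\cO)^\vee$, where $\cF_y$ is the restriction of $\cF$ to $p^{-1}(y)$. We also see that the canonical map $\cF\ra p^*Q_p(\cF)$ restricts on $p^{-1}(y)$ to the evaluation map.

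\smallskip
\emph{Step 2: sheaves of rank zero.} Let $\cE$ have rank $0$, and let $Z$ be its support. The pairs $(z,s)$ with $T_z\times\{s\}\subset Z$ form a closed nowhere dense set. Take $(z,s)$ outside this set, with $z$ general. By Lemma \ref{simple}(i), for a small neighbourhood $S'$ of $s$ the set $Z\cap(T_z\times S')$ is finite over $S'$, so it has codimension at least $g$. The classes $\ch_j(\cE)$ vanish on its complement. By Scheja's theorem they vanish on $T_z\times S'$ for $j<g$.

\smallskip
\emph{Step 3: the spectral curves do not move.} Now let $\cE$ have rank $r>0$, and assume $(*)$ for sheaves of smaller rank. Replace $\cE$ by $[e\cdot r!]^*\cE$, and write $\cE_{z,s}$ for its restriction to $T_z\times\{s\}$. For $L\in\mathcal L$, put
$$W_L=\{(P,s)\ :\ P\in\mathrm{Pic}^0(T_z),\ \Hom(\cE_{z,s},L_{|T_z}\otimes P)\neq0\}\subset\hat\cT\times S .$$
This is a closed analytic subset. Indeed, it is the support of $Q_p(\cE\otimes L^{-1}\otimes\mathcal P^{-1})$, where $\mathcal P$ is the Poincar\'e bundle and $p$ is the projection of $(\cT\times_C\hat\cT)\times S$ onto $\hat\cT\times S$.

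The images of the $W_L$ in $C\times S$ are closed analytic subsets. By the definition of a sparse torus and by Step 1, their union contains every $(z,s)$ for which $z$ is general and $\cE_{z,s}$ has rank $r$. By Baire's theorem, some irreducible component $W$ of some $W_L$ maps onto $C\times S$. Its fibres are finite when $z$ is general, by Lemma \ref{simple}(ii). So $W\ra C\times S$ is \'etale on a nonempty open subset of $W$.

If $(P,s)$ is in this open subset, then $P$ lies on a one-dimensional component of the compact analytic set $W\cap(\hat\cT\times\{s\})$. The family $\hat\cT$ satisfies the hypotheses of Proposition \ref{curves}, so $P$ is a torsion point. By Baire's theorem again, a single integer $n>0$ kills $P$ for all $(P,s)\in W$. For such $P$ the line bundle $[n]^*P$ is trivial. After replacing $\cE$ and $L$ by their pull-backs under $[n]$, we therefore have
$$\Hom(\cE_{z,s},L_{|T_z})\neq0\qquad\text{for all }(z,s)\in C\times S.$$

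\smallskip
\emph{Step 4: conclusion.} Let $q:\cT\times S\ra C\times S$ be the projection, and put $\cG=Q_q(\cE\otimes L^{-1})$. By Step 3, $\cG$ has positive rank. Consider the canonical map
$$u:\cE\ra L\otimes q^*\cG$$
given by (\ref{adj}). By Lemma \ref{simple}(ii), its cokernel has finite support on $T_z\times\{s\}$ for $z$ general. So the cokernel has rank $0$, the kernel has rank less than $r$, and both have property $(*)$. The sheaf $L\otimes q^*\cG$ has it as well, because $\cG$ is locally free on a dense open set. Hence $\cE$ has property $(*)$.
\end{proof}

\section{A curvature computation}

In this section we give a criterion for a torus to be sparse. In \cite{Vo}, every Hodge class in $H^4$ is orthogonal to a power of a K\"ahler class, and this makes Hermite--Einstein metrics flat at once. Our hypothesis only gives the vanishing of one block of the curvature. The other blocks are handled using the density of two foliations.

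\begin{prop}\label{sparse}
Let $T=(V_1\oplus V_2)/\Lambda$ be a simple non-projective torus, where $V_1$ and $V_2$ are complex vector spaces of the same dimension $d\geq2$, each with dense image in $T$. Assume that there are constant K\"ahler forms $\omega_1$ on $V_1$ and $\omega_2$ on $V_2$ such that every Hodge class in $H^4(T,\Q)$ is orthogonal to
$$\eta=\omega_1^{d-1}\wedge\omega_2^{d-1}.$$
Then $T$ is sparse.
\end{prop}

\begin{proof}
Given a coherent sheaf of positive rank, choose a torsion-free quotient of minimal positive rank $r$, and let $E$ be its double dual. It is enough to show that $[r]^*E$ has a direct summand of rank one. Such a summand is reflexive, hence a line bundle.

The sheaf $E$ has no subsheaf of intermediate rank, so it is stable for $\omega=\omega_1+\omega_2$. By Lemma \ref{simple}(i), it is locally free on the complement $T^\circ$ of a finite set $\Sigma$. By the theorem of Bando and Siu \cite[Theorem 3]{BS}, it has on $T^\circ$ a Hermite--Einstein metric with square integrable curvature. Let $\nabla$ be the induced connection on $\mathcal End(E)$, and let $R$ be the trace-free part of the curvature of $E$. We will prove that $R=0$.

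\smallskip
\emph{Step 1: the Chern--Weil formula.} Up to a nonzero constant, the form $\tr(R\wedge R)$ represents a class $c\in H^4(T^\circ,\Q)=H^4(T,\Q)$. Let $\theta$ be a constant form on $T$ of complementary degree. Near each point of $\Sigma$ write $\theta=d\xi$, where $\xi$ vanishes at that point. Let $\chi_\epsilon$ be a cut-off function equal to $1$ within distance $\epsilon$ of $\Sigma$, equal to $0$ beyond distance $2\epsilon$, and with $|d\chi_\epsilon|=O(1/\epsilon)$.

The closed forms $\theta-d(\chi_\epsilon\xi)$ have compact support in $T^\circ$ and are cohomologous to $\theta$ on $T$. They are uniformly bounded and converge pointwise to $\theta$ on $T^\circ$. By dominated convergence, $c\cdot[\theta]$ is a fixed nonzero multiple of $\int_{T^\circ}\tr(R\wedge R)\wedge\theta$. Since $R$ has type $(1,1)$, it follows that $c$ is a Hodge class. The hypothesis now gives
\begin{equation}\label{zero}
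\int_{T^\circ}\tr(R\wedge R)\wedge\eta=0.
\end{equation}

\smallskip
\emph{Step 2: the mixed curvature.} Choose unitary coordinates $(z_a)_{a\in A_1}$ on $V_1$ and $(z_a)_{a\in A_2}$ on $V_2$. Write $R=\sum R_{a\bar b}\,dz_a\wedge d\bar z_b$, so that $R_{a\bar b}^*=R_{b\bar a}$, and put $K_i=\sum_{a\in A_i}R_{a\bar a}$. The Einstein condition reads $K_1+K_2=0$. Up to a nonzero constant, the integrand of (\ref{zero}) is the volume form multiplied by
$$\sum_{a\in A_1,\ b\in A_2}\tr\bigl(R_{a\bar b}R_{b\bar a}-R_{a\bar a}R_{b\bar b}\bigr)=\sum_{a\in A_1,\ b\in A_2}|R_{a\bar b}|^2+|K_1|^2.$$
Hence $R(V_1,V_2)=0$ and $K_1=K_2=0$.

Let $(e_i)$ be a real orthonormal basis of $V_1$, and write $\nabla_i=\nabla_{e_i}$ and $R_{ij}=R(e_i,e_j)$. For $b\in A_1$, the Bianchi identity gives $\sum_{a\in A_1}\nabla_{\partial/\partial z_a}R_{b\bar a}=\nabla_{\partial/\partial z_b}K_1=0$. In real terms, this is the Yang--Mills equation along $V_1$:
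\begin{equation}\label{YM}
\sum_i\nabla_iR_{ij}=0.
\end{equation}

\smallskip
\emph{Step 3: reduction to finite dimension.} Let $\mathfrak g$ be the real Lie algebra of smooth skew-Hermitian endomorphisms of $E_{|T^\circ}$ which are parallel in the directions of $V_2$. The pointwise inner product of two elements of $\mathfrak g$ is constant along the translates of $V_2$. These translates are dense, and they remain connected after removing $\Sigma$. So the inner product is a constant function. It follows that evaluation at a point is injective on $\mathfrak g$, and that $\mathfrak g$ is a finite-dimensional Euclidean space.

As $R(V_1,V_2)=0$, the Bianchi identity shows that $R_{ij}\in\mathfrak g$. For the same reason $\nabla_i$ commutes with differentiation along $V_2$, so it induces a derivation $a_i$ of $\mathfrak g$. This derivation is skew-symmetric because inner products are constant, and we have $[a_i,a_j]=\ad R_{ij}$. Applying $\ad$ to (\ref{YM}), we get
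$$\sum_i[a_i,[a_i,a_j]]=0.$$
Multiply by $a_j$, take the trace on $\mathfrak g$ and sum over $j$. The result is $\sum_{i,j}|[a_i,a_j]|^2=0$, so the $a_i$ commute.

Now apply $a_i$ to the Bianchi identity $a_iR_{jk}+a_jR_{ki}+a_kR_{ij}=0$ and sum over $i$. By (\ref{YM}) we obtain $\sum_ia_i^2R_{jk}=0$, and by skew-symmetry $a_iR_{jk}=0$ for all $i$. Thus $R_{jk}$ is parallel. It is therefore a holomorphic endomorphism of $E_{|T^\circ}$, and it extends to the reflexive sheaf $E$. As $E$ is stable and $R_{jk}$ is trace-free, it is zero. Exchanging the roles of $V_1$ and $V_2$, we conclude that $R=0$.

\smallskip
\emph{Step 4: conclusion.} The bundle $E_{|T^\circ}$ is projectively flat, with holonomy a homomorphism from $\pi_1(T^\circ)=\Lambda$ to $PU(r)$. Unitary lifts of elements of its image commute up to $r$-th roots of unity, so their $r$-th powers commute and have a common eigenline. The orthogonal projector onto this line defines a parallel, hence holomorphic, idempotent of rank one of $[r]^*E$ outside a finite set. It extends by reflexivity, and gives the required summand.
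\end{proof}

\section{The case of families over Shimura varieties}

Let $\zeta$ be a primitive fifth root of unity, $K=\Q(\zeta)$ and $F=\Q(\sqrt5)\subset K$. For a vector space $V$ over $F$ we write $V_\R=V_1\oplus V_2$, according to the two real places of $F$. The two summands are defined over $\Q(\sqrt5)$ and are exchanged by Galois conjugation. So we have the following fact, which will be used repeatedly:
\begin{equation}\label{galois}
\text{a $\Q$-subspace of $V$ whose real span contains $V_1$ or $V_2$ is equal to $V$.}
\end{equation}
In particular, if $\Lambda\subset V$ is a lattice, then $V_1$ and $V_2$ have dense images in $V_\R/\Lambda$.

\subsection{A twistor family of fivefolds}

We start from the curves of genus $4$
$$C_t:\ y^5=x(x-1)(x-t),\qquad t\in\PP^1\setminus\{0,1,\infty\},$$
studied in \cite{dJN}, on which $\zeta$ acts by $y\mapsto\zeta y$. Fix a base point $t_0$, and put $\Lambda=H_1(C_{t_0},\Z)$ and $V=\Lambda\otimes\Q$. Then $V$ has dimension $2$ over $K$. The intersection form $\psi$ is the trace of a skew-Hermitian form on $V$. The special unitary group of this form is the group $B^1$ of elements of norm $1$ in a quaternion algebra $B\subset\End_K(V)$ over $F$.

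A basis of the holomorphic one-forms on $C_t$ is
$$\frac{dx}{y^2},\qquad\frac{dx}{y^3},\qquad\alpha_1=\frac{dx}{y^4},\qquad\alpha_2=\frac{x\,dx}{y^4}.$$
We number the places of $F$ so that the first two forms are complex coordinates on $V_1$ and the last two on $V_2$. The two eigenvalues of $\zeta$ are conjugate on $V_1$ and equal on $V_2$. Hence the skew-Hermitian form is indefinite on $V_1$ and definite on $V_2$, so that
$$B_1\simeq M_2(\R),\qquad B_2\simeq\mathbb H.$$
Thus $B$ is a division algebra and $V$ is free of rank one over it. Its commutant $B'=\End_B(V)$ is the opposite algebra, and it contains $K$.

On $V_1$, the complex structure of the Jacobian of $C_t$ is an element of $B_1$ with square $-1$. Let $\mathbb D$ be the connected component of the set of such elements in which it lies. This is a disc, and we write $j_z$ for the element corresponding to $z\in\mathbb D$. On $V_2$, the complex structure is an element $I_0$ of $K_2\subset B'_2$ which does not depend on $t$. It is a point of the twistor sphere
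$$\{I\in B'_2\ :\ I^2=-1\}\simeq\PP^1.$$
The complex structures $(j_z,I)$ on $V_\R$ define a holomorphic family of four-dimensional tori $T_{z,I}=V_\R/\Lambda$ over $\mathbb D\times\PP^1$.

\begin{lem}\label{group}
There is a subgroup $\Gamma\subset B^1$ which preserves $\Lambda$, contains $-1$, is generated by elements of finite order, and acts on $\mathbb D$ properly discontinuously with compact quotient.
\end{lem}

\begin{proof}
The monodromy group of the curves $C_t$ commutes with $K$ and preserves $\psi$. It is generated by the local monodromies $g_0$ and $g_1$ at $t=0$ and $t=1$. Near $x=t=0$, the coordinate $w=y(x-1)^{-1/5}$ transforms the equation into $(x-t/2)^2-w^5=t^2/4$. The Milnor fibre of this cusp has connected boundary, and its monodromy on homology has order $10$. So $H_1(C_t,\Z)$ is the direct sum of the homology of the Milnor fibre, where $g_0$ acts as the square of this monodromy, and of a part fixed by $g_0$. Hence $g_0^5=1$, and likewise $g_1^5=1$.

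Multiplying $g_i$ by a suitable power of $\zeta$, we obtain an element $\gamma_i$ with determinant $1$ over $K$ and with $\gamma_i^5=1$. Let $\Gamma$ be generated by $-1$, $\gamma_0$ and $\gamma_1$. It preserves $\Lambda$ and is bounded on $V_2$, so it is discrete in $SL_2(\R)\subset B_1$.

Scalars act trivially on $\mathbb D$, so there is a period map $\PP^1\setminus\{0,1,\infty\}\ra\Gamma\backslash\mathbb D$. The monodromy at infinity is quasi-unipotent and $B^1$ has no nontrivial unipotent element, so all three local monodromies are finite. Hence the period map extends to $\PP^1$. It is not constant, by the Torelli theorem, since the stable limit of $C_t$ at $t=0$ is singular. It is therefore surjective, and $\Gamma\backslash\mathbb D$ is compact.
\end{proof}

Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $\Lambda/3\Lambda$. It is torsion-free. Put $G=\Gamma/\Gamma'$ and
$$\cT_I=(\Lambda\rtimes\Gamma')\backslash(\mathbb D\times V_\R)\longrightarrow C=\Gamma'\backslash\mathbb D ,$$
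with the complex structure for which the fibres are the $T_{z,I}$. This makes sense because $\Gamma$ commutes with $I$. Fix a Euclidean metric on $V_2\simeq\mathbb H$ invariant under unit quaternions on both sides, and let $\omega_I$ be its K\"ahler form for $I$. With the appropriate sign for $\psi$, the form $\psi_{|V_1}+\omega_I$ is $\Gamma$-invariant and K\"ahler on every fibre. So $\cT_I$ is a K\"ahler family of tori. Its monodromy group $\Gamma'$ is infinite.

The finite group $G$ acts on the family $(\cT_I)_{I\in\PP^1}$, preserving each member. By linearizing the stabilizers, one sees that the quotient is locally the product of a quotient singularity and a disc in $\PP^1$. Take a resolution by blow-ups which is functorial for smooth morphisms \cite{Te}. It is smooth and proper over $\PP^1$, and its fibres are resolutions
$$X_I\ra\cT_I/G$$
which are isomorphisms over the smooth locus. This is the family of Theorem \ref{twistor}.

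\begin{lem}\label{topology}
Each $X_I$ is a simply connected K\"ahler fivefold. The space $H^2(X_I,\cO)=H^2(\cT_I,\cO)^G$ has dimension one, and it injects into $H^2(T_{z,I},\cO)$ for every $z$.
\end{lem}

\begin{proof}
The quotient $\cT_I/G$ is a K\"ahler space \cite{Va} and the resolution is a projective morphism, so $X_I$ is K\"ahler. The group $\Lambda\rtimes\Gamma$ is generated by the elements of finite order of $\Gamma$ and by the involutions $v\mapsto\lambda-v$, for $\lambda\in\Lambda$. All of them have fixed points in $\mathbb D\times V_\R$. By Armstrong's theorem \cite{Ar}, $\cT_I/G$ is simply connected. Resolving quotient singularities changes neither the fundamental group \cite[Theorem 7.8]{Ko} nor the cohomology of the structure sheaf.

By Lemma \ref{flat}(ii), a $G$-invariant holomorphic two-form on $\cT_I$ is flat, so it comes from a $\Gamma$-invariant form on $V_\R$. There is no invariant in $V_1^\vee\otimes V_2^\vee$, because $V_1$ is a sum of two copies of an unbounded irreducible representation while $V_2$ is bounded. By the Borel density theorem, the invariants in $\bigwedge^2V_1^\vee$ are fixed by $SL_2(\R)$, so they have type $(1,1)$. There remains the line of $(2,0)$-forms on $(V_2,I)$, which is invariant since $\Gamma$ acts on $V_2$ through $SU(2)$. We conclude by complex conjugation.
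\end{proof}

\subsection{The non-projective members}

\begin{lem}\label{generic}
The manifold $X_I$ is projective for only countably many $I$. If it is not projective, then $T_{z,I}$ is sparse for all but countably many $z$.
\end{lem}

\begin{proof}
Fix $I$. For $z$ outside a countable subset of $\mathbb D$, every Hodge class of $T_{z,I}$ and every sub-Hodge structure of $V$ remains so at all points of $\mathbb D$. Take such a $z$, and put $T=T_{z,I}$.

The Lie algebra annihilating such a class, or stabilizing such a subspace, is defined over $\Q$, and its real span contains all the $(j_{z'},I)$. It thus contains the differences $(j_{z'}-j_{z''},0)$, which span the trace-free part of $B_1$. By (\ref{galois}) it contains the trace-free part of $B$. It follows that sub-Hodge structures of $V$ are $B$-submodules, so $T$ is simple. It also follows that Hodge classes on $T$ are invariant under $SL_2(\R)\times SU(2)\subset B_1\times B_2$.

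Let $H_i\subset\bigwedge^2V_i^\vee$ be the space of invariant forms. All the forms in $H_1$ have type $(1,1)$. The space $H_2$ is spanned by the $\omega_{I'}$ for $I'\in\PP^1$, and its part of type $(1,1)$ is $\R\,\omega_I$. The invariant classes in degrees $2$ and $4$ are
$$H_1\oplus H_2\qquad\text{and}\qquad{\textstyle\bigwedge^4V_1^\vee}\ \oplus\ (H_1\otimes H_2)\ \oplus\ {\textstyle\bigwedge^4V_2^\vee}.$$

If $X_I$ is projective, then $\cT_I$ is K\"ahler and Moishezon, so $T$ is projective. The component in $H_2$ of a polarization of $T$ is a positive multiple of $\omega_I$, and it determines $I$. This leaves countably many possibilities for $I$. Conversely, if $T$ is projective, then its polarization is $\Gamma$-invariant and positive on every fibre. By Lemma \ref{flat}(i), $\cT_I$ then has a rational K\"ahler class, so $\cT_I$ and $X_I$ are projective.

Assume now that $X_I$ is not projective. Then $T$ is not projective, and we check the last hypothesis of Proposition \ref{sparse} with $\omega_2=\omega_I$. Let $c$ be a Hodge class in $H^4(T,\Q)$. Only its component $c'\in H_1\otimes H_2$ can pair nontrivially with $\omega_1\wedge\omega_2$. If $c'=0$ for all $c$, any $\omega_1$ will do.

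Suppose $c'\neq0$. Write $\iota$ for the Galois conjugation of $\Q(\sqrt5)$, which exchanges $H_1$ and $H_2$. The class $c'$ is defined over $\Q(\sqrt5)$, is fixed by $\iota$, and has type $(2,2)$. Hence $c'=\alpha\wedge\beta$, where $\alpha\in H_1$ and $\beta\in\R\,\omega_I$ are defined over $\Q(\sqrt5)$, and $\alpha$ is proportional to $\iota(\beta)$. In particular, the line $\R\alpha$ does not depend on $c$.

For $a\in\Q(\sqrt5)$, the class $\iota(a\beta)+a\beta$ is rational of type $(1,1)$, and the signs of $a$ and $\iota(a)$ can be prescribed. If $\alpha$ were semidefinite, we would obtain a nonzero semipositive rational class, which on a simple torus is a polarization. So $\alpha$ is indefinite, and there is a K\"ahler form $\omega_1$ on $V_1$ with $\alpha\wedge\omega_1=0$. Proposition \ref{sparse} applies with this form.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and of Theorem \ref{twistor}(i), (ii)}]
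In view of Lemmas \ref{topology} and \ref{generic}, it remains to show that $\phi_\gamma=0$ when $X=X_I$ is not projective and $\gamma$ is an analytic class of degree $2$ on $X\times S$.

Let $\cT^\circ\subset\cT_I$ be the open set where $G$ acts freely. There is an \'etale map $\cT^\circ\ra X$. The pull-back to $\cT^\circ\times S$ of a coherent sheaf on $X\times S$ extends to a coherent sheaf on $\cT_I\times S$: pull it back to the closure of the graph of this map, and push it forward. So there is an analytic class $\gamma'$ on $\cT_I\times S$ which agrees with $\gamma$ on $\cT^\circ\times S$.

Choose a fibre $T$ of $\cT_I$ such that $T^\circ=T\cap\cT^\circ$ is the complement of the two-torsion points. All but finitely many fibres are of this kind. By Lemma \ref{generic} and Theorem \ref{vanish}, the values of $\phi_{\gamma'}$ vanish in $H^2(T,\cO)$. Hence the values of $\phi_\gamma$ vanish in $H^2(T^\circ,\cO)$. But the composition
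$$H^2(X,\cO)=H^2(\cT_I,\cO)^G\ra H^2(T,\cO)\ra H^2(T^\circ,\cO)$$
is injective, by Lemma \ref{topology} and Scheja's theorem. So $\phi_\gamma=0$.
\end{proof}

\subsection{Projective members}

The following lemma relates all the Jacobians $J_t$ of the curves $C_t$ to a single surface. As in \cite{Sc}, the point is that four general lines in the plane $\mathrm{Sym}^2\,\PP^1$ have no moduli.

\begin{lem}\label{schoen}
Let $Y$ be a smooth projective model of the surface $w^5=uv(1-u-v)$, and put $\theta=du\wedge dv/w^4$. Then $\theta$ is holomorphic on $Y$, and for every $t$ there is a cycle $Z_t$ of codimension $2$ on $Y\times J_t$ such that $Z_{t*}\theta$ is a nonzero multiple of $\alpha_1\wedge\alpha_2$.
\end{lem}

\begin{proof}
Choose $c$ with $c^5=-t^2(t-1)^2$. For two points $(x_1,y_1)$ and $(x_2,y_2)$ of $C_t$, put
$$u=\frac{x_1x_2}{t},\qquad v=\frac{(x_1-1)(x_2-1)}{1-t},\qquad w=\frac{y_1y_2}{c}.$$
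We have $1-u-v=(x_1-t)(x_2-t)/(t(t-1))$, so these formulas define a dominant rational map $\rho:C_t\times C_t\dashrightarrow Y$. The form $\rho^*\theta$ is a nonzero multiple of
$$\frac{(x_2-x_1)\,dx_1\wedge dx_2}{y_1^4y_2^4}=\alpha_1\otimes\alpha_2-\alpha_2\otimes\alpha_1 .$$
It is holomorphic, hence so is $\theta$. On $C_t\times C_t\times J_t$, the product of the two pull-backs of the Poincar\'e divisor is a cycle of codimension $2$. Up to sign, it acts on $H^1(C_t)\otimes H^1(C_t)$ as the exterior product with values in $H^2(J_t)$. We take for $Z_t$ its image under the correspondence $\rho\times\mathrm{id}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{twistor}(iii)}]
The form $\psi$ polarizes the fibres of $\cT_{I_0}$, so this manifold is projective. Let $\sigma$ be the flat holomorphic two-form coming from $V_2$. Uncountably many fibres are Jacobians $J_t$, and on them $\sigma$ is proportional to $\alpha_1\wedge\alpha_2$.

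The relative Chow scheme of $Y\times\cT_{I_0}$ over $C$ has countably many components, all projective. So there are a finite cover $C'\ra C$ by a smooth connected curve and a cycle $Z$ of codimension $2$ on $Y\times\cT'$, where $\cT'=\cT_{I_0}\times_CC'$, whose restriction to some fibre is one of the cycles $Z_t$. Replace $Z$ by $Z+[-1]^*Z$. By Lemma \ref{flat}(ii), the two-form $Z_*\theta$ is then flat. It is determined by its restriction to one fibre, so it is a nonzero multiple of the pull-back of $\sigma$.

Let $b\in B'$ be nonzero, and put $I=bI_0b^{-1}$. These points $I$ are dense in $\PP^1$, because $B'$ is dense in $B'_2\simeq\mathbb H$. After multiplication by an integer, $b$ preserves $\Lambda$ and defines a finite \'etale map $\cT_{I_0}\ra\cT_I$. We obtain a dominant, generically finite meromorphic map $f:\cT'\dashrightarrow X_I$. The K\"ahler manifold $X_I$ is thus Moishezon, hence projective.

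A generator of $H^{2,0}(X_I)$ pulls back under $f$ to a nonzero multiple of $Z_*\theta$, so $f_*Z_*\theta\neq0$. Let $Z'$ be the cycle of codimension $2$ on $Y\times X_I$ obtained by composing $Z$ with the graph of $f$. By conjugation, $Z'_*:H^2(Y,\cO)\ra H^2(X_I,\cO)$ is nonzero. This map is given by the K\"unneth component $\phi_{Z'}\in H^0(Y,\Omega^2_Y)\otimes H^2(X_I,\cO)$. As $h^{2,0}(X_I)=1$, the map $\phi_{Z',y}$ is surjective for some $y\in Y$. The Lefschetz conjecture in degree $2$ for $X_I$ follows from \cite[Theorem 1]{Ch}.
\end{proof}

\subsection{Higher degrees}

\begin{proof}[\textbf{Proof of Theorem \ref{alldeg}}]
Let $h$ be a Hermitian form on $K^k$ which has signature $(k-1,1)$ at the first place of $F$ and is definite at the second. Let $\Gamma$ be a torsion-free subgroup of finite index in $SU(h)\cap GL_k(\Z[\zeta])$. Since $h$ is anisotropic, the quotient $\Gamma\backslash\mathbb B$ of the ball of negative lines is a projective manifold. Put
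$$V=K^k\otimes_KK^6,\qquad\Lambda=\Z[\zeta]^k\otimes\Z[\zeta]^6,$$
so that $V_1$ and $V_2$ are both isomorphic to $\C^k\otimes\C^6$. For $z\in\mathbb B$, let $j_z$ act on the first factor of $V_1$ as $-i$ on the line $z$ and as $i$ on its orthogonal. Let $I$ act on the second factor of $V_2$ by a matrix conjugate to $\mathrm{diag}(i,i,i,-i,-i,-i)$. We obtain tori $T_{z,I}$ of dimension $12k$, which vary holomorphically with $z$ for one of the two invariant complex structures on $\mathbb B$.

By Baire's theorem, we can choose $(z_0,I)$ such that all Hodge classes of $T_{z_0,I}$, and all sub-Hodge structures of $V$, remain so for all values of the two parameters. The differences of the $j_z$ span $\mathfrak{su}(k-1,1)$, and the differences of the $I$ span $\mathfrak{sl}_6(\C)$ over $\R$. As in the proof of Lemma \ref{generic}, (\ref{galois}) shows that these classes and subspaces are invariant under the Lie algebra $\mathfrak{su}(h)\oplus\mathfrak{sl}_6(K)$ over $\Q$.

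The representation $V\otimes_\Q\C$ of this Lie algebra is the sum of four non-isomorphic irreducible ones, which are permuted transitively by the Galois group. Hence $T_{z_0,I}$ is simple. Each of the four summands is acted on by its own copy of $SL_6(\C)$. Looking at the centres of these groups, we see that there is no invariant in $\bigwedge^jV^\vee$ for $0<j<6$. So $T_{z_0,I}$ has no nonzero Hodge class in $H^2$ or $H^4$. It is not projective, and it is sparse by Proposition \ref{sparse}.

Let $C\subset\Gamma\backslash\mathbb B$ be a smooth connected projective curve through the image of $z_0$, and let $\cT\ra C$ be the family of the tori $T_{z,I}$. The conditions imposed on $z_0$ exclude only countably many points of $C$, so all the other fibres are sparse. The monodromy is nontrivial because $C$ does not lift to $\mathbb B$, and it is infinite because $\Gamma$ is torsion-free. Up to sign, the imaginary part of $h$ gives an invariant K\"ahler form on $V_1$. There is also one on $(V_2,I)$, where $\Gamma$ acts through a compact group. Thus $\cT$ is a K\"ahler family of tori, and Theorem \ref{vanish} applies to it.

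Finally, $(V_2,I)$ has the standard representation $\C^k$ of $SU(k)$ as a complex linear quotient. The determinant on $\C^k$ gives a flat holomorphic $k$-form on $\cT$. Its conjugate is a class in $H^k(\cT,\cO)$ with nonzero restriction to the fibres. By Theorem \ref{vanish}, this class is in the image of no $\phi_{\gamma,s}$.
\end{proof}

\begin{rk}
The obstruction in Theorem \ref{vanish} cannot be seen at first order. Let $U$ be the flat bundle on $\cT_I$ associated with the conjugate of the representation $(V_2,I)$. The projection onto $V_2$ is a closed $(0,1)$-form with values in $U$. It gives a class in $\Ext^1(\cO,U)$ and, as $\det U$ is trivial, a class in $\Ext^1(U,\cO)$. Their product generates $H^2(\cT_I,\cO)^G$. So for the bundle $\cO\oplus U$, the pairing (\ref{mukai}) does take the value which, for non-projective $X_I$, no family with smooth base can reach.
\end{rk}

\begin{rk}
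Theorem \ref{twistor} also constrains bundles on the projective members. Let $E$ be a vector bundle on some $X_I$ whose bundle of trace-free endomorphisms has no $H^2$. Then the deformation space of $\PP(E)$ is smooth over the twistor line. If (\ref{mukai}) were nonzero for $E$, the resulting families of endomorphism bundles would give $(L_2)$ on all nearby members, contrary to (i) and (ii). So (\ref{mukai}) vanishes for every such $E$, even where the Lefschetz conjecture is known to hold.
\end{rk}

\begin{rk}
Grothendieck's conjecture predicts that $X_I$ satisfies $(L_2)$ exactly when it is projective. We have proved that projectivity is necessary. We have proved that it is sufficient only on the orbit of $I_0$ under $B'^\times$, and we do not know how to treat the other projective members.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Ar} M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.

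\bibitem{BS} S. Bando and Y.-T. Siu, Stable sheaves and Einstein--Hermitian metrics, in \emph{Geometry and analysis on complex manifolds}, World Scientific, 1994, 39--50.

\bibitem{BF} R.-O. Buchweitz and H. Flenner, A semiregularity map for modules and applications to deformations, \emph{Compositio Math.} 137 (2003), 135--210.

\bibitem{Ch} F. Charles, Remarks on the Lefschetz standard conjecture and hyperk\"ahler varieties, \emph{Comment. Math. Helv.} 88 (2013), 449--468.

\bibitem{CM} F. Charles and E. Markman, The standard conjectures for holomorphic symplectic varieties deformation equivalent to Hilbert schemes of K3 surfaces, \emph{Compos. Math.} 149 (2013), 481--494.

\bibitem{dJN} A. J. de Jong and R. Noot, Jacobians with complex multiplication, in \emph{Arithmetic algebraic geometry}, Progr. Math. 89, Birkh\"auser, 1991, 177--192.

\bibitem{De} P. Deligne, Travaux de Shimura, S\'eminaire Bourbaki, expos\'e 389, Lecture Notes in Math. 244, Springer, 1971.

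\bibitem{Fa} G. Faltings, Arakelov's theorem for abelian varieties, \emph{Invent. Math.} 73 (1983), 337--347.

\bibitem{Fo} J. Foster, The Lefschetz standard conjectures for IHSMs of generalized Kummer deformation type in certain degrees, \emph{Eur. J. Math.} 10 (2024).

\bibitem{Gri} J. Grivaux, Chern classes in Deligne cohomology for coherent analytic sheaves, \emph{Math. Ann.} 347 (2010), 249--284.

\bibitem{Gr} A. Grothendieck, Standard conjectures on algebraic cycles, in \emph{Algebraic geometry (Bombay, 1968)}, Oxford Univ. Press, 1969, 193--199.

\bibitem{HS} M. Hartlieb and S. Shah, Equivalences via twisted hyperholomorphic sheaves from transverse Lagrangian fibrations, arXiv:2608.13403.

\bibitem{Kl} S. Kleiman, The standard conjectures, in \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 3--20.

\bibitem{Ko} J. Koll\'ar, Shafarevich maps and plurigenera of algebraic varieties, \emph{Invent. Math.} 113 (1993), 177--215.

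\bibitem{Mo} N. Mok, Aspects of K\"ahler geometry on arithmetic varieties, in \emph{Several complex variables and complex geometry}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 335--396.

\bibitem{Mu81} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, \emph{Nagoya Math. J.} 81 (1981), 153--175.

\bibitem{Mu84} S. Mukai, Symplectic structure of the moduli space of sheaves on an abelian or K3 surface, \emph{Invent. Math.} 77 (1984), 101--116.

\bibitem{OTT} N. O'Brian, D. Toledo and Y. L. Tong, The trace map and characteristic classes for coherent sheaves, \emph{Amer. J. Math.} 103 (1981), 225--252.

\bibitem{RRV} J.-P. Ramis, G. Ruget and J.-L. Verdier, Dualit\'e relative en g\'eom\'etrie analytique complexe, \emph{Invent. Math.} 13 (1971), 261--283.

\bibitem{Sch} G. Scheja, Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, \emph{Math. Ann.} 144 (1961), 345--360.

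\bibitem{Sc} C. Schoen, Hodge classes on self-products of a variety with an automorphism, \emph{Compositio Math.} 65 (1988), 3--32.

\bibitem{Ta} S. G. Tankeev, On the standard conjecture of Lefschetz type for complex projective threefolds. II, \emph{Izv. Math.} 75 (2011), 1047--1062.

\bibitem{Te} M. Temkin, Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case, \emph{Duke Math. J.} 161 (2012), 2207--2254.

\bibitem{Ue} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem{Va} J. Varouchas, K\"ahler spaces and proper open morphisms, \emph{Math. Ann.} 283 (1989), 13--52.

\bibitem{Ve} M. Verbitsky, Coherent sheaves on generic compact tori, in \emph{Algebraic structures and moduli spaces}, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004, 229--247.

\bibitem{Vo} C. Voisin, A counterexample to the Hodge conjecture extended to K\"ahler varieties, \emph{Int. Math. Res. Not.} 2002, no. 20, 1057--1075.

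\bibitem{WW} X. Wen and Y. Wen, On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type: the remaining cases, arXiv:2612.01140.

\bibitem{Zu} S. Zucker, The Hodge conjecture for cubic fourfolds, \emph{Compositio Math.} 34 (1977), 199--209.

\end{thebibliography}

\end{document}
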